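# The Exact Complexity of Power-Efficiently Connecting Sensor Networks in Euclidean Space

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the three classical range assignment problems. Given $n$ sensors in $\mathbb R^d$, one has to choose transmission ranges of minimum total power so that the network is symmetrically connected, is strongly connected, or can broadcast from a given source. On the positive side, we solve the symmetric problem exactly and deterministically in $2^{O(\sqrt n)}$ time in the plane, and in $2^{O(n^{1-1/d})}$ time in every fixed dimension $d\ge 2$. The same bounds hold for the two directed problems on point sets of polynomial spread. On the negative side, we show under the Satisfiability Hypothesis that the exponent $1-1/d$ is optimal for the symmetric problem. Under the same hypothesis, the directed problems on general point sets have no $2^{O(n^{1-\varepsilon})}$-time algorithm, even in the plane. This determines the optimal power of $n$ in the exponent for all three problems in every dimension $d\ge2$. Finally, we show that the plane offers no corresponding speed-up in the number of components formed by obligatory edges.

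## 1 Introduction

We consider the problem of connecting a wireless network with as little transmission power as possible. A *range assignment* for a finite set $P\subseteq\mathbb R^d$ is a function $r\colon P\to\mathbb R_{\ge0}$. A point $v$ *reaches* a point $u$ if their Euclidean distance satisfies $|vu|\le r(v)$. The dimension $d\ge 2$ and the path-loss exponent $\alpha>0$ are fixed constants.

**Problem 1.1 (Euclidean Min-Power Symmetric Connectivity, MinPSC).**

*Input:* A set $P$ of $n$ points in $\mathbb R^d$.

*Goal:* Find a range assignment $r$ of minimum cost $\sum_{v\in P}r(v)^\alpha$ such that the pairs of points that reach each other form a connected graph on $P$.

The two directed variants have the same cost and use the digraph with an arc $(v,u)$ whenever $v$ reaches $u$. In **MinPStrong**, this digraph has to be strongly connected. In **MinPBroadcast**, it has to contain a path from a given source $s\in P$ to every point.

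These problems have a long history [2, 3, 5, 6]. All three are NP-hard in the plane, where MinPBroadcast requires $\alpha>1$ [4]. Work on exact solutions has mostly used integer linear programming [5, 7]. Bentert, van Bevern, Nichterlein, Niedermeier, and Smirnov [1] gave worst-case guarantees for MinPSC in arbitrary weighted graphs. They obtain $3^n\cdot n^{O(1)}$ time, and randomized $2^{O(c)}\cdot n^{O(1)}$ time when obligatory edges form $c$ connected components. Their experiments use points in the plane with $\alpha=2$, but their running-time bounds make no use of geometry. They note that on the customary random point sets, $c$ is likely to be linear in $n$.

The recent refutation of the Exponential Time Hypothesis has led to $2^{o(n)}$-time algorithms for related problems [10], but their exponents remain $n^{1-o(1)}$. To our knowledge, no $2^{O(n^{1-\varepsilon})}$-time algorithm was known for any of the three problems, even in the plane.

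**Table 1.** Summary of results. Here $\Delta$ is the ratio of the largest to the smallest distance in $P$. Lower bounds assume the Satisfiability Hypothesis and hold for every $\varepsilon>0$.

| Problem | Result | Reference |
|---|---|---|
| MinPSC, MinPStrong | not in $2^{O(n^{1-1/d-\varepsilon})}$ time, even if $\Delta=O(n^{1/d})$ | Theorem 3.1(i) |
| MinPStrong, MinPBroadcast ($\alpha>1$) | not in $2^{O(n^{1-\varepsilon})}$ time, even in the plane | Theorem 3.1(ii) |
| MinPSC ($\alpha=2$) | not in $2^{O(c^{1-\varepsilon})}n^{O(1)}$ time, even in the plane | Theorem 3.1(iii) |
| MinPSC | solvable in $2^{O(n^{1-1/d})}$ time | Theorem 4.1(i) |
| MinPStrong, MinPBroadcast | solvable in $2^{O(n^{1-1/d}+\log\Delta\log^2n)}$ time | Theorem 4.1(ii) |
| MinPSC with arbitrary monotone costs | solvable in $2^{O(n^{1-1/d}+\log\Delta\log^2n)}$ time | Theorem 4.1(iii) |

**Our contributions.** We determine how much geometry helps in solving these problems exactly; see Table 1. The main result is that MinPSC is solvable in $2^{O(\sqrt n)}$ time on every planar point set.

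In Section 3, we prove the lower bounds. They show that our exponent for MinPSC is optimal, and that $n$ cannot be replaced by $c$. They also separate the symmetric problem from the directed ones. For the latter, we encode any 3-CNF formula by a *linear* number of points in the plane. Thus, the square-root speed-up familiar from planar problems fails for them, and exhaustive search in $n^{O(n)}$ time already has the optimal power of $n$ in the exponent.

In Section 4, we give the algorithm. An exchange argument shows that, in an optimal assignment, any two sensors are far apart relative to the smaller of their ranges. Hence few ranges cross a suitably chosen cube, and there are few possibilities for these ranges. The algorithm also covers the directed problems when $\Delta$ is polynomial, so the hardness in Theorem 3.1(ii) depends on large spread.

The design of the algorithm follows the Euclidean TSP algorithm of de Berg, Bodlaender, Kisfaludi-Bak, and Kolay [12]. They refine the geometric separators of Smith and Wormald [11] and combine them with the rank-based method [14]. Our packing property is related to the lanky graphs of Le and Than [15].

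## 2 Preliminaries

### 2.1 Notation

Balls are closed and Euclidean, and cubes are axis-parallel. Constants hidden in $O(\cdot)$ may depend on $d$ and $\alpha$. The ratio $\Delta$ is called the *spread* of $P$. The size of a minimum vertex cover of a graph $H$ is $\operatorname{vc}(H)$. A graph is *subcubic* if its maximum degree is at most three.

Rounding $r(v)$ down to a value in $\{|vu| : u\in P\}$ does not change which points $v$ reaches. We therefore represent a solution by naming, for each $v$, a point $u$ with $r(v)=|vu|$, where $u=v$ is allowed.

For the parameter $c$, we use the nearest-neighbor lower bounds of [1]. A pair of points is an *obligatory edge* if each is a nearest neighbor of the other. Then $c$ is the number of connected components of the graph on $P$ formed by these edges.

### 2.2 Computational model and complexity

Coordinates are rational. As in [1], the algorithms run on a unit-cost RAM. The costs of the at most $n^2$ possible ranges are treated as given numbers, which are only added and compared. For even integers $\alpha$, the bit complexity is larger by only a polynomial factor in the input length $|I|$. The lower bounds concern bit complexity.

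**Satisfiability Hypothesis (SH).** For no $\varepsilon>0$ can 3-SAT be solved in $2^{O(N^{1-\varepsilon})}$ time, where $N$ is the number of variables plus the number of clauses.

SH is due to Stearns and Hunt [9]. It is consistent with the new subexponential satisfiability algorithms; see [8], where Lemma 2.1 gives the formulation above.

### 2.3 Vertex cover in grids

The textbook reduction turns a 3-CNF formula into a Vertex Cover instance with $O(N)$ vertices and edges. One can *split* a vertex $v$ by replacing it with a path $v'xv''$ and distributing its edges between $v'$ and $v''$. This increases the vertex cover number by exactly one, and so does subdividing an edge twice. By splitting, we may assume that the graph is subcubic. We also delete isolated vertices.

We use two published constructions.

- For $d\ge3$, the cube wiring theorem of de Berg et al. [13] constructs, in polynomial time, any graph with $m$ edges and no isolated vertices as a minor of the $d$-dimensional grid of side length $O(m^{1/(d-1)})$.
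- Garey, Johnson, and Stockmeyer [16] give a fixed planar gadget that can be substituted for a crossing of two edges and increases the vertex cover number by a fixed constant.

**Lemma 2.1.** For each $d\ge2$, 3-SAT reduces in polynomial time to computing $\operatorname{vc}(H)$ for a subcubic graph $H$ that is given together with a subdivision contained in the grid on $\{1,\dots,M\}^d$, where $M=O(N^{1/(d-1)})$.

*Proof.* For $d\ge3$, use cube wiring and the fact that a minor model of a subcubic graph contains a subdivision of it.

For $d=2$, draw the subcubic graph orthogonally, with crossings, in a grid of side length $O(N)$. Make the crossing gadget subcubic by splits that respect its planar embedding, and fix an orthogonal drawing of it. Refine the grid by a constant factor and insert this drawing at every crossing. ∎

## 3 Lower bounds on the running time

In this section, we prove the following theorem.

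**Theorem 3.1.** Assume SH, and let $\varepsilon>0$.

(i) For all $d\ge2$ and $\alpha>0$, neither MinPSC nor MinPStrong is solvable in $2^{O(n^{1-1/d-\varepsilon})}|I|^{O(1)}$ time, even if $\Delta=O(n^{1/d})$.

(ii) For $d=2$ and all $\alpha>1$, neither MinPStrong nor MinPBroadcast is solvable in $2^{O(n^{1-\varepsilon})}|I|^{O(1)}$ time, even if $\log\Delta=O(n)$.

(iii) For $d=2$ and $\alpha=2$, MinPSC is not solvable in $2^{O(c^{1-\varepsilon})}|I|^{O(1)}$ time.

We give one transformation for each part. Those for (i) and (iii) attach the edges of a Vertex Cover instance to a cheap backbone, a pattern used by Fuchs [4].

### 3.1 Perturbed grids

We first encode Vertex Cover in an edge-weighted grid. We then realize the weights by slightly moving the grid points.

**Transformation 1.** Take $H$ and its drawing from Lemma 2.1, and multiply all coordinates by six. Let $\Gamma$ be the grid on $\{0,\dots,6M+6\}^d$, and let $n$ be its number of vertices. Each unit edge of the old drawing has become a path of length six.

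The *hubs* are the images of the vertices of $H$ and the second and fourth inner points of these paths. Deleting the hubs from the drawing leaves paths, called *links*, each of which joins two hubs. Define edge weights $w$ on $\Gamma$ as follows:

- The edges of a link have weight $0$.
- The two edges of the drawing that join a link to its hubs have weight $1$.
- All other edges with an endpoint on a link have weight $n$.
- All remaining edges have weight $0$.

For a grid point $v$, let $a_i(v)\le n^2$ be the weight of the straight path in direction $i$ from the face $x_i=0$ to $v$. With $\eta=n^{-6}$, output the points $v+\eta\,(a_1(v),\dots,a_d(v))$.

**Lemma 3.2.** For sufficiently large $n$, one can compute $\operatorname{vc}(H)$ in polynomial time from an optimal MinPSC or MinPStrong solution for this point set.

*Proof.* Let $H'$ be the graph whose vertices are the hubs and whose edges are the links. It arises from $H$ by a known number of double subdivisions. Thus, it suffices to compute $\operatorname{vc}(H')$.

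We first show that the points outside the links, which we call the *backbone*, induce a connected subgraph of $\Gamma$. The points with some coordinate congruent to $2$ modulo $6$ lie in the backbone and form a connected union of hyperplanes. A point with two coordinates not divisible by six also lies in the backbone, and it can walk to one of these hyperplanes through points of the same kind. A point with exactly one such coordinate is adjacent to a point with two. Finally, a point with no such coordinate has a neighbor outside the drawing, since the drawing is subcubic and avoids the boundary of $\Gamma$.

Now consider integer powers $q(v)\geq 0$ on $\Gamma$, where $v$ reaches a grid neighbor $u$ if $q(v)\ge w(uv)$. We claim that, for both kinds of connectivity, the minimum total power is
$$q^*=|E(H')|+\operatorname{vc}(H')<n.$$
To attain it, give power one to a minimum vertex cover and, on each link, to one end that is adjacent to the cover. Conversely, a solution of total power less than $n$ uses no edge of weight $n$. Leaving a link then requires positive power on that link, and entering it requires positive power at one of its hubs. This proves the claim.

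After the perturbation, the ends of a grid edge $e$ differ by $1+\eta w(e)$ in one coordinate and by at most $\eta n^2$ in each other coordinate. Its length is therefore at least one, and the $\alpha$-th power of its length is
$$1+\alpha\eta\, w(e)+O(\eta n^{-2}).\tag{1}$$
For large $n$, heavier edges are thus longer, and nonadjacent grid points have distance at least $1.3$.

By (1), there is a feasible assignment of cost at most $n+\alpha\eta q^*+O(\eta/n)=n+o(1)$. Every feasible assignment has all ranges at least one, so an optimal assignment has all ranges below $1.3$. Each $r(v)$ is then the length of a grid edge at $v$; let $q(v)$ be its weight. These powers are feasible on $\Gamma$, and the cost of $r$ is $n+\alpha\eta\sum_vq(v)+O(\eta/n)$. Hence $\sum_vq(v)=q^*$. ∎

### 3.2 A linear-size reduction for the directed problems

We place targets on a short circular arc and build a chain of sensors that moves away from the arc at exponentially growing scales. At each scale, the chain can proceed through one of two *twins* at exactly the same cost. The disk of the chosen twin cuts a prescribed interval out of the arc. Any scale can address any part of the arc, so no crossing gadgets are needed.

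We start from a covering problem of the kind studied by Arkin et al. [18].

**Lemma 3.3.** 3-SAT reduces in polynomial time to the following problem, with $M,m=O(N)$. One is given a set $T\subseteq\{10,20,\dots,M\}$ and $m$ pairs of intervals
$$[a_j^--b_j,\ a_j^-+b_j]\quad\text{and}\quad[a_j^+-b_j,\ a_j^++b_j].$$
Here $a_j^-\ne a_j^+$ lie in $\{10,20,\dots,M\}$ and $b_j\in\{0,\dots,M\}$. The question is whether $T$ can be covered by choosing one interval from each pair.

*Proof.* For a variable with $o$ occurrences, reserve for each of its two literals a separate block of $2o+1$ consecutive positive integers. These two blocks form a pair. Give each occurrence its own integer in the block of its literal, and give each clause its own integer outside all blocks. The integers of the occurrences and clauses form $T$. For each occurrence, add a pair of one-point intervals, namely the occurrence and its clause.

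Given a satisfying assignment, choose the blocks of the true literals. For each true occurrence choose its clause, and for each false occurrence choose the occurrence itself. This covers $T$.

Conversely, in any cover, each clause is chosen from the pair of one of its occurrences. That occurrence has to be covered by the block of its literal. Hence the chosen blocks define a satisfying assignment.

Finally, multiply all numbers by ten. ∎

We identify the plane with $\mathbb C$. If $x$ and $y$ have arguments in $[0,\theta]$, then
$$|x-y|\le\bigl||x|-|y|\bigr|+\theta\min\{|x|,|y|\}.\tag{2}$$
The next lemma will ensure that it never pays to skip a part of the chain.

**Lemma 3.4.** For each $\alpha>1$, there is a rational $\theta\in(0,1/100]$ with the following property. If $x,y,z$ have arguments in $[0,\theta]$ and satisfy $|x|\le\frac45|y|$ and $\frac13|z|\le|y|\le\frac45|z|$, then
$$|x-y|^\alpha+|y-z|^\alpha<|x-z|^\alpha.$$

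*Proof.* Scale so that $|z|=1$. Then $g=|y|-|x|$ and $h=1-|y|$ lie in $[1/15,1]$. By (2), it suffices that $(g+\theta)^\alpha+(h+\theta)^\alpha<(g+h)^\alpha$. This holds for $\theta=0$ since $\alpha>1$. By compactness, it holds for all such $g,h$ when $\theta$ is small enough. ∎

**Transformation 2.** Take an instance from Lemma 3.3, and put
$$K=\lceil 4(M+1)/\theta\rceil,\qquad \omega=\Bigl(\frac{K+\mathrm i}{K-\mathrm i}\Bigr)^2,\qquad \sigma=|\omega-1|=\frac{4K}{K^2+1}.$$
Then $|\omega|=1$, and $\varphi=\arg\omega$ satisfies $(M+1)\varphi\le\theta$. The *targets* are the points $\omega^a$ with $a\in T$.

Let $\gamma=(1-2\sigma)\sigma$. The *backbone* consists of the points $(1-2\sigma)\omega^a$ for $a=0,\dots,M$ and the real points $1-2\sigma+a\gamma$ for $a=1,2,\dots$, up to the first one that is at least $3$. Call this last point $s$. It serves as the source.

The output is a union of *levels* $V_0,\dots,V_{3m+1}$. For MinPStrong, $V_0$ consists of the targets and the backbone. For MinPBroadcast, it consists of the targets and $s$. Let $V_1=\{4\}$.

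For $j=1,\dots,m$, write $R=R_j=2\cdot4^j$ and $e=\omega^{(a_j^-+a_j^+)/2}$. Append three levels, consisting of an *entry*, two *twins*, and an *exit*:
$$V_{3j-1}=\{\tfrac34Re\},\qquad V_{3j}=\{R\omega^{a_j^-},R\omega^{a_j^+}\},\qquad V_{3j+1}=\{\mu e\}.$$
Here $\mu\in[\frac74R,\frac94R]$ is a rational number such that the common distance $f(\mu)$ from the twins to the exit satisfies
$$|R-\omega^{b_j}|\le f(\mu)<|R-\omega^{b_j+1}|.\tag{3}$$

Such a $\mu$ can be found in polynomial time. Indeed, $f$ is increasing and 1-Lipschitz on the given interval, with $f(\frac74R)<R-1$ by (2) and $f(\frac94R)>R+1$. The two bounds in (3) lie in $[R-1,R+1]$. Their squares differ by
$$2R\bigl(\cos b_j\varphi-\cos(b_j+1)\varphi\bigr)\ge R\sigma^2,$$
so the bounds differ by at least $\sigma^2/4$. Thus, bisection finds $\mu$ in $O(\log(R/\sigma^2))$ steps.

Since $\sigma=\Theta(1/M)$, the output has $O(N)$ points, whose rational coordinates have polynomial length. For MinPBroadcast we may assume $m=\Theta(M)$, as the proof of Lemma 3.3 shows. In both cases, $\log\Delta=O(n)$.

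We record some properties of the construction. All arguments lie in $[0,\theta]$. The moduli in $V_0$ are at most $3.2$. From $V_1$ on, the moduli of consecutive levels have a ratio in $[\frac43,\frac94]$. For $i\ge1$, all pairs in $V_i\times V_{i+1}$ have the same distance $\lambda_i$, by symmetry. Put $\lambda_0=4-s$.

For MinPBroadcast, let $\nu(v)=0$ for all $v$. For MinPStrong, let $\nu(v)$ be the distance from $v$ to a nearest neighbor. In the latter case:

- Every backbone point has $\nu=\gamma$, which is the distance between consecutive backbone points.
- Every target has $\nu=2\sigma$, attained at a backbone point. Its distance to other targets and to the real axis is at least $\sin10\varphi>2\sigma$.
- The nearest neighbor of a twin is the other twin, at distance at most $\theta R$.

Every feasible assignment satisfies $r\ge\nu$. Call an assignment *canonical* if, for some choice of points $v_i\in V_i$ ($0\le i\le3m$) with $v_0=s$, it has $r(v_i)=\lambda_i$ and $r=\nu$ everywhere else. Canonical assignments correspond to choices of one interval from each pair, and they all have the same cost $B$.

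**Lemma 3.5.** Every feasible assignment costs at least $B$. If it costs exactly $B$, then it is canonical.

*Proof.* Give each ordered pair of distinct points the weight $\hat w(u,v)=|uv|^\alpha-\nu(u)^\alpha\ge0$. For $i\ge1$, all pairs in $V_i\times V_{i+1}$ have the same weight $\hat w_i$.

Let $\hat w_0=\hat w(s,4)\le1$. Every other $v\in V_0$ has $\hat w(v,4)>\hat w_0$. For a backbone point, this holds because it has the same value of $\nu$ as $s$ and a smaller modulus. For a target, it holds because $3^\alpha-(2\sigma)^\alpha>1$. Note that
$$B=\sum_v\nu(v)^\alpha+\sum_{i=0}^{3m}\hat w_i.$$

The digraph of a feasible assignment $r$ contains a simple path $W$ from $s$ to the last exit. The cost of $r$ is at least $\sum_v\nu(v)^\alpha+\hat w(W)$.

Call an arc from $V_i$ to $V_k$ with $k\ge i+2$ a *jump*. A walk from $s$ to the last exit without jumps contains an arc from $V_i$ to $V_{i+1}$ for every $i$. Its weight is therefore at least $\sum_i\hat w_i$. By Lemma 3.4, inserting a point of $V_{k-1}$ into a jump strictly decreases the weight of a walk, and finitely many insertions remove all jumps. Hence, if $W$ contains a jump, then $r$ costs more than $B$.

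Otherwise, let $v_i$ be the tail of an arc of $W$ from $V_i$ to $V_{i+1}$. Then $r(v_i)^\alpha\ge\nu(v_i)^\alpha+\hat w_i$, and for $i=0$ this inequality is strict unless $v_0=s$. Together with $r\ge\nu$, this proves both statements. ∎

**Lemma 3.6.** A canonical assignment is feasible if and only if the corresponding intervals cover $T$.

*Proof.* By (3), a chosen twin $R\omega^{a}$ of the $j$-th pair reaches a target $\omega^x$ if and only if $|x-a|\le b_j$.

No other point reaches a target different from itself. For points in $V_0\setminus\{s\}$, this follows from the values of $\nu$. Each remaining point has a range smaller than its modulus minus one, as the following bounds show. They follow from (2) and $R\ge8$.

| Point | Modulus at least | Range at most |
|---|---|---|
| $s$ | $3$ | $1$ |
| $4$ | $4$ | $2.1$ |
| entry | $0.75R$ | $0.3R$ |
| twin that is not chosen | $R$ | $\theta R$ |
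| exit | $1.75R$ | $1.3R$ |

Thus, feasibility requires that the chosen intervals cover $T$.

Conversely, suppose that they do. Each $v_i$ reaches all of $V_{i+1}$, and the backbone, if present, is strongly connected. So there are paths from $s$ to all points, which settles MinPBroadcast.

For MinPStrong, we also need paths to $s$. Every target reaches the backbone. Every chosen twin reaches $s$, because its range is at least $R-1$, while its distance to $s$ is at most $R-s+\theta s<R-1$. The other twins, the entries, the point $4$, and all exits but the last have paths to a chosen twin. The last exit reaches its nearest neighbor, which is one of the points already treated. ∎

### 3.3 Few obligatory components

Finally, we encode Vertex Cover with polynomially many points but only linearly many obligatory components. The idea is that one forced long edge can cross many wires at once. In this subsection, $d=\alpha=2$.

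**Transformation 3.** Let $H$ be a subcubic graph with vertices $1,\dots,p$ and edges $e_1,\dots,e_m$, where $m\ge3$. Put $R=10m$ and $\eta=1/(10(m+p))$. We first build a subset of $\mathbb Z^2$.

The *backbone* consists of the points $(-3,y)$ for $10\le y\le10p$ and, for each vertex $v$, the points $(-2,10v)$, $(-1,10v)$, and the *hub* $(0,10v)$.

For each edge at $v$, start a lattice path, called a *wire*, at a separate one of the *tips* $(0,10v+1)$, $(1,10v)$, and $(0,10v-1)$. The wire leads straight away from the hub. The upper and lower wires turn right at heights $10v\pm3$.

The $2m$ wires then run to the right through $m$ disjoint vertical strips of width $10R$, inside which they are horizontal. In the $j$-th strip, the two wires of $e_j$ have height difference $R-1$ and end in the middle of the strip, at points called *anchors*. The wires between these two keep distance at least two from them and from each other. All other wires stay at least $3R$ away from these two. Before each strip, the wires move upward to their new heights one at a time, starting with the topmost, and keep distance at least two. This takes polynomially many points.

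Put a *pendant* point at distance $R$ directly above the upper anchor, and another one at distance $R$ directly below the lower anchor. Finally, translate each wire, together with its pendant, by $\eta$ in the direction from its hub to its tip.

The obligatory components of this point set are the backbone, the wires, and the single pendants. Hence $c=4m+1$.

**Lemma 3.7.** The minimum MinPSC cost for this point set is $B+\kappa\,(m+\operatorname{vc}(H))$, where
$$B=(n-2m)+2m(2R^2-1)\quad\text{and}\quad\kappa=(1+\eta)^2-1.$$

*Proof.* Give range $R$ to all pendants and anchors. Give range $1+\eta$ to the hubs of a minimum vertex cover and, for each edge, to one of its tips next to such a hub. Give range one to all other points. This assignment is feasible and has the stated cost, which is less than $B+\frac12$.

Now let $r$ be optimal. All ranges are at least one. For each pendant $x$, choose a point $x'\ne x$ such that $x$ and $x'$ reach each other. Define the *charge* of $x$ to be $r(x)^2$ if $r(x)\ge1.45R$, and $r(x)^2+r(x')^2-1$ otherwise.

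The pendants have pairwise distance more than $2.9R$. So the points $x'$ occurring in the second case are distinct and are not pendants. The cost of $r$ is therefore $n-2m$, plus the charges, plus the sum of $r(v)^2-1$ over all points $v$ not involved in a charge.

A pendant has squared distance at least $R^2+1$ from every other point except its anchor. Hence each charge is at least $2R^2-1$. It is at least $2R^2+1$ unless the second case applies and $x'$ is the anchor of $x$.

Since $r$ costs less than $B+\frac12$, the points involved in charges are exactly the pendants and anchors. Their squared ranges are below $R^2+\frac12$, and all other squared ranges are below $\frac32$. Apart from the tip–hub pairs, points of different obligatory components have squared distance at least $(\sqrt2-2\eta)^2>\frac32$.

Thus, the wires and pendants of an edge $e_j$ can be joined to the other points only by one of their two tip–hub pairs. Both points of that pair need range at least $1+\eta$. So at least $m$ tips and the hubs of a vertex cover each contribute at least $\kappa$ beyond $B$. ∎

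Combining the three transformations, we can now prove the theorem.

*Proof of Theorem 3.1.* (i) Transformation 1 produces $n=O(N^{d/(d-1)})$ points of spread $O(n^{1/d})$. By Lemmas 2.1 and 3.2, an optimal solution decides the formula.

(ii) Transformation 2 produces $O(N)$ points. By Lemmas 3.3, 3.5, and 3.6, an optimal assignment is canonical if and only if the formula is satisfiable. Whether an assignment is canonical can be tested by comparing squared distances.

(iii) Applied to the subcubic graph from the beginning of Section 2.3, Transformation 3 gives $c=O(N)$. By Lemma 3.7, the optimal cost decides the formula.

In each case, an algorithm with the stated running time would contradict SH. ∎

## 4 A subexponential-time algorithm

We now turn to upper bounds. Section 4.1 describes the structure of optimal assignments, and Section 4.2 derives separators from it. Sections 4.3 and 4.4 present and analyze the algorithm.

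**Theorem 4.1.** For all $d\ge2$ and $\alpha>0$, there are deterministic algorithms that solve

(i) MinPSC in $2^{O(n^{1-1/d})}$ time,

(ii) MinPStrong and MinPBroadcast in $2^{O(n^{1-1/d}+\log\Delta\log^2n)}$ time, and

(iii) MinPSC with cost $\sum_vf_v(r(v))$, for arbitrary nondecreasing functions $f_v$, in $2^{O(n^{1-1/d}+\log\Delta\log^2n)}$ time.

**Remark 4.2.** Part (iii) covers discrete power levels. With $f_v(x)=\max\{\ell(v),x^\alpha\}$, it also covers the task from [1] of reconnecting a network in which each sensor $v$ already pays $\ell(v)$. By Theorem 3.1(ii), the factor $\log\Delta$ in part (ii) cannot be replaced by $(\log\Delta)^{1-\varepsilon}$ under SH.

We treat the three parts together. In parts (i) and (ii), write $f_v(x)=x^\alpha$. Let $L=1$ in part (i), and let $L=1+\lceil\log_2\Delta\rceil$ otherwise.

### 4.1 Finding structure in optimal assignments

**Definition 4.3.** A range assignment $r$ is *thin* if, for every $h>0$, every ball of radius $h$ contains at most $K$ points $v$ with $h/2<r(v)\le h$. It is *sparse* if every such ball contains at most $K$ points $v$ with $r(v)>h/2$. Here $K$ is a sufficiently large constant.

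Sparse assignments are thin, and both properties are preserved when points are deleted.

**Lemma 4.4.** In parts (i) and (ii), every optimal assignment is sparse.

*Proof.* We show that there is a constant $\delta\in(0,\frac12]$ such that every optimal $r$ satisfies
$$|uv|\ge\delta\min\{r(u),r(v)\}\qquad\text{for all }u\ne v.\tag{4}$$
The points with range above $h/2$ then have pairwise distance at least $\delta h/2$. Comparing volumes gives the lemma for any $K\ge(1+4/\delta)^d$.

Suppose that (4) fails. After scaling, $r(u)\ge r(v)=1$ and $|uv|<\delta$. Decrease the range of $v$ to $\frac12$, and set the range of $u$ to $\max\{r(u),1+\delta\}$. For the directed problems, the result is feasible, because every lost arc $(v,x)$ can be replaced by $(v,u)$ and $(u,x)$.

For MinPSC, let $F$ be the set of former neighbors $x$ of $v$ with $|xv|>\frac12$. Only the edges from $v$ to $F$ have been lost. Choose a maximal subset $F_0\subseteq F$ with pairwise distances above $\frac12$. Since $F$ lies in the unit ball around $v$, we have $|F_0|\le5^d$. Set the range of each $x\in F_0$ to $\max\{r(x),|xv|+\delta\}$.

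Now $u$ is adjacent to $v$ and to all points of $F_0$. Every other point of $F$ is within distance $\frac12$ of a point of $F_0$. It is adjacent to that point, because all points of $F$ have range above $\frac12$. So the graph is again connected.

In either case, the cost changes by at most
$$(5^d+1)\max_{1/2\le x\le1}\bigl((x+\delta)^\alpha-x^\alpha\bigr)-(1-2^{-\alpha}).$$
This is negative for small $\delta$, which contradicts optimality. ∎

For arbitrary costs, this exchange is not available. Instead, we pass to a minimum spanning tree of the communication graph, an object studied by Abu-Affash et al. [17].

**Lemma 4.5.** In part (iii), there is a spanning tree such that giving each point the length of its longest incident tree edge yields a thin optimal assignment.

*Proof.* Let $G$ be the graph of an optimal assignment $r$, and let $T$ be a minimum spanning tree of $G$ with respect to Euclidean lengths. The assignment defined by $T$ is feasible and pointwise at most $r$, so it is optimal.

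To prove thinness, it suffices to show that a ball of radius $2h$ contains $O(1)$ edges of $T$ with length in $(h/2,h]$. Partition the ball into $O(1)$ cells of diameter at most $h/2$. The endpoints of these edges have $r>h/2$, so any two of them in the same cell are adjacent in $G$. By the minimality of $T$, they are joined in $T$ by edges of length at most $h/2$. Since $T$ is acyclic, at most one of the edges in question runs between any two cells. ∎

### 4.2 Partial solutions and separators

Let $s$ be the source for MinPBroadcast, and an arbitrary point otherwise. We certify feasibility by $k\le2$ spanning trees rooted at $s$, which we store as parent pointers. An assignment *supports* a pointer $v\mapsto u$, where $u\neq v$, under the following conditions.

- For MinPSC, $k=1$, and $u$ and $v$ have to reach each other.
- For MinPBroadcast, $k=1$, and $u$ has to reach $v$.
- For MinPStrong, $k=2$. A pointer of type 1 requires that $u$ reaches $v$, and a pointer of type 2 requires that $v$ reaches $u$.

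An assignment is feasible if and only if it supports maps $\pi_1,\dots,\pi_k\colon P\setminus\{s\}\to P$, one of each type, whose underlying undirected graphs on $P$ are connected. Indeed, a connected graph with $n-1$ pointers is a tree, so following the pointers always leads to $s$.

**Definition 4.6.** A *subproblem* is a triple $(S,X,\rho)$, where $X\subseteq S\subseteq P$ and $\rho$ assigns to each $v\in X$ a range in $\{|vu|:u\in P\}$.

A *partial solution* $x=(r,\pi_1,\dots,\pi_k)$ consists of an extension $r$ of $\rho$ to $S$ and of partial maps $\pi_j\colon S\to S$. Each $\pi_j$ has to be supported by $r$ and defined at least on $S\setminus X$. The *cost* of $x$ is $\sum_{v\in S\setminus X}f_v(r(v))$.

The partial solution is *good* if

- $r$ is thin, and in part (i) even sparse, and
- for each $v\in S\setminus X$, either $r(v)=0$ or $r(v)$ is the length of a pointer incident to $v$.

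Some optimal assignment $r$, together with its trees, is a good partial solution of $(P,\{s\},r|_{\{s\}})$. In part (iii), this is Lemma 4.5. In parts (i) and (ii), it follows from Lemma 4.4, because a range violating the second condition could be decreased.

To divide a subproblem, we need a cube with few points near its boundary. The next lemma is a variant of the distance-based separator theorem of [12]. Let $\beta=1/(2\cdot5^d)$.

**Lemma 4.7.** Let $S$ be a set of $m>1/\beta$ points. In polynomial time, one can translate and scale $S$ and find $t\in[1,2]$ such that

(a) the set $A=\{p\in S:\|p\|_\infty\le t\}$ satisfies $\beta m\le|A|\le m/2$, and

(b) for every $h>0$, at most $5mh$ points $p\in S$ satisfy $\bigl|\|p\|_\infty-t\bigr|\le h$.

*Proof.* Take a smallest cube that is centered at a point of $S$ and contains at least $\beta m$ points, and map it to $[-1,1]^d$. Divide $[-2,2]^d$ into $5^d$ cubes of side length $4/5$. Each nonempty one lies in a cube of side length $8/5$ centered at a point of $S$, so it contains fewer than $\beta m$ points. Thus, (a) holds for every $t\in[1,2]$.

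For (b), we use the covering argument behind the Hardy–Littlewood maximal inequality. Let $a_1\le\dots\le a_m$ be the values $\|p\|_\infty$. Suppose that each $t\in[1,2]$ has an interval $[t-h_t,t+h_t]$ containing more than $5mh_t$ of them. By compactness, finitely many of these intervals cover $[1,2]$. In a minimal such cover, no number lies in three intervals. Summing over this cover gives
$$1\le\sum2h_t<2\cdot\frac{2m}{5m}<1,$$
a contradiction.

A value $t$ violates (b) if and only if $\max\{t-a_i,\,a_j-t\}<(j-i+1)/(5m)$ for some $i\le j$. These conditions define $O(m^2)$ explicit open intervals, so a value outside all of them can be found in polynomial time. ∎

Guessing $m^{1-1/d}$ separator points and their ranges one by one would cost a factor of $\log m$ in the exponent. The following lemma avoids this loss.

**Lemma 4.8.** Let $(S,X,\rho)$ be a subproblem with $m=|S|>1/\beta$, and put $\mu=m^{1-1/d}$. In $2^{O(\mu+L\log m)}$ time, one can compute

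- a partition $S=A\uplus B$ with $|A|,|B|\le(1-\beta)m$, and
- a list of pairs $(Y,\rho')$, where $Y\subseteq S$, $|Y|=O(\mu+L)$, and $\rho'$ extends $\rho$ to $X\cup Y$,

such that the following holds. For every good partial solution $(r,\pi_1,\dots,\pi_k)$, some listed pair has $\rho'=r|_{X\cup Y}$, and every pointer between $A$ and $B$ has an endpoint in this $Y$.

*Proof.* Apply Lemma 4.7, and let $B=S\setminus A$. Consider a good partial solution. Call a point *crossing* if it reaches a point on the other side of the partition.

In part (i), let $Y$ be the set of crossing points in $A$. In parts (ii) and (iii), let $Y$ be the set of all crossing points. Every pointer between $A$ and $B$ has an endpoint in $Y$; in part (i), this holds because both of its endpoints are crossing. The set $Y\cap X$ is determined by $\rho$. We bound $|Y|$ and enumerate the possibilities for $Y\setminus X$ and its ranges.

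For $h=2^i$ with $i\in\mathbb Z$, let $Y_h=\{v\in Y:h/2<r(v)\le h\}$.

*Large ranges.* In part (i), we have $Y\subseteq[-2,2]^d$. By sparsity, only $O(1)$ points of $Y$ have range above one. In the other parts, $Y_h\subseteq[-2h,2h]^d$ for $h\ge2$, so $|Y_h|=O(1)$ by thinness. Since ranges are distances in $P$, only $O(L)$ of the sets $Y_h$ are nonempty. In all cases, $O(L)$ points of $Y$ have range above one. A point outside $X$ has its range determined by a point of $S$. This leaves $m^{O(L)}$ possibilities.

*Small ranges.* For $h\le1$, let
$$Z_h=\bigl\{p\in S:\bigl|\|p\|_\infty-t\bigr|\le2h\bigr\}\quad\text{and}\quad z_h=|Z_h|\le10mh.$$
Only $O(\log m)$ of these sets are nonempty, and we ignore the others. The points of $Y_h$ lie within distance $h$ of the boundary of $[-t,t]^d$. Thus, $Z_h$ contains $Y_h$ and all points of $S$ reached from $Y_h$. Moreover, $Y_h$ is covered by $O(h^{1-d})$ balls of radius $h$. By thinness, for some integer constant $C$,
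$$|Y_h|\le y_h:=\min\{z_h,\ Ch^{1-d}\}.$$

Each $v\in Y_h\setminus X$ has a point $u(v)\in Z_h$ with $r(v)=|v\,u(v)|$. We enumerate the possibilities in three steps.

1. Choose the set $Y_h\setminus X\subseteq Z_h$ of at most $y_h$ points.
2. Choose the set $U\subseteq Z_h$ of the at most $y_h$ points $u(v)$.
3. For each $u\in U$, choose the points $v$ with $u(v)=u$.

By thinness, at most $K$ points of $Y_h$ lie within distance $h$ of any $u$, and we discard choices that violate this. So the third step has at most $2^{Ky_h}$ outcomes. Each of the first two steps has at most $(ez_h/y_h)^{y_h}$ outcomes. The logarithm of the total number is therefore
$$O\bigl(y_h\log(2z_h/y_h)\bigr)=O\bigl(y_h^{2/3}z_h^{1/3}\bigr).\tag{5}$$

Put $\lambda=hm^{1/d}$, so that $z_h\le10\lambda\mu$. If $\lambda<1$, then (5) is $O(\lambda\mu)$. If $\lambda\ge1$, then $y_h\le C\lambda^{1-d}\mu\le C\mu/\lambda$, and (5) is $O(\lambda^{-1/3}\mu)$. Summing over $h$ gives two geometric series with total $O(\mu)$.

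Hence there are $2^{O(\mu)}$ possibilities for all small ranges together, and $\sum_hy_h=O(\mu)$. We list all combinations in which $Y$ obeys the resulting size bound. ∎

### 4.3 The algorithm

It remains to store the connectivity of partial solutions in $2^{O(|X|)}$ space. For this, we use the rank-based method of Bodlaender, Cygan, Kratsch, and Nederlof [14], which builds on counting cuts modulo two [19].

A *state* $\tau=(D_j,\chi_j)_{j\le k}$ of a subproblem $(S,X,\rho)$ consists of sets $D_j\subseteq X$ and colorings $\chi_j\colon X\to\{0,1\}$. There are at most $16^{|X|}$ states.

For a partial solution $x$, let $N_j(x,\tau)=0$ if $X\cap\operatorname{dom}\pi_j\ne D_j$. Otherwise, let $N_j(x,\tau)$ be the number of extensions of $\chi_j$ to $S$ in which both ends of each pointer of $\pi_j$ have the same color. The *signature* of $x$ is the vector over $\mathbb F_2$ with entries
$$\operatorname{sig}(x)[\tau]=\prod_{j=1}^kN_j(x,\tau)\bmod2.$$
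Each entry can be computed in polynomial time from the connected components of the pointer graphs.

A family $\mathcal F$ *represents* $x$ if $\operatorname{sig}(x)$ is a sum of signatures of members of $\mathcal F$ that each cost at most as much as $x$.

To *reduce* a family, sort it by cost and keep each member whose signature is linearly independent of the earlier ones. At most $16^{|X|}$ members remain, and they represent everything that the original family represents.

Choose a constant $C_0>1/\beta$ so large that, for $m>C_0L$, all sets $Y$ in Lemma 4.8 satisfy $|Y|\le\beta m/2$.

**Algorithm 1.**

*Input:* A subproblem $(S,X,\rho)$.

*Output:* A family of partial solutions that represents every good partial solution.

1. If $|S|\le C_0L$, enumerate all partial solutions with $r(v)\in\{|vu|:u\in S\}$ for all $v\in S\setminus X$. Reduce this family and return it.
2. Compute $A$, $B$, and the list from Lemma 4.8. Let $\mathcal F=\emptyset$.
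3. For each listed pair $(Y,\rho')$:
   - Put $S_1=A\cup Y$, $S_2=B\cup Y$, and $X_i=(X\cup Y)\cap S_i$.
   - For $i=1,2$, recursively compute a family $\mathcal F_i$ for $(S_i,X_i,\rho'|_{X_i})$.
   - Add to $\mathcal F$ the union $x_1\cup x_2$ of every compatible pair $(x_1,x_2)\in\mathcal F_1\times\mathcal F_2$.
4. Reduce $\mathcal F$ and return it.

Here $x_1$ and $x_2$ are *compatible* if, for each $j$, the domains of their $j$-th maps are disjoint and together contain $Y\setminus X$. Their ranges agree on $S_1\cap S_2=Y$. Thus, the union of a compatible pair is a partial solution of $(S,X,\rho)$, and
$$\operatorname{cost}(x_1\cup x_2)=\operatorname{cost}(x_1)+\operatorname{cost}(x_2)+\sum_{v\in Y\setminus X}f_v(\rho'(v)).\tag{6}$$

### 4.4 Correctness and running time of Algorithm 1

We first show that signatures combine bilinearly.

**Lemma 4.9.** For each pair $(Y,\rho')$, there is a bilinear map $\Phi$ such that, for all partial solutions $x_1$ and $x_2$ of the two resulting subproblems,
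$$\Phi(\operatorname{sig}(x_1),\operatorname{sig}(x_2))=\begin{cases}\operatorname{sig}(x_1\cup x_2)&\text{if $x_1$ and $x_2$ are compatible,}\\0&\text{otherwise.}\end{cases}$$

*Proof.* For a state $\tau=(D_j,\chi_j)_j$, define $\Phi(a,b)[\tau]=\sum a[\tau_1]\,b[\tau_2]$. The sum runs over all ways to choose, for each $j$,

- a partition of $D_j\cup(Y\setminus X)$ into sets $D_j^1\subseteq X_1$ and $D_j^2\subseteq X_2$, and
- an extension $\chi_j'$ of $\chi_j$ to $X\cup Y$.

For such a choice, $\tau_i=(D_j^i,\chi_j'|_{X_i})_j$.

Let $a=\operatorname{sig}(x_1)$ and $b=\operatorname{sig}(x_2)$. A term can be nonzero only if each $D_j^i$ is the intersection of $X_i$ with the domain of the $j$-th map of $x_i$. These intersections form the required partitions exactly when $x_1$ and $x_2$ are compatible and each map of their union has a domain meeting $X$ in $D_j$. If this fails, both sides of the claimed identity vanish at $\tau$.

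Otherwise, fix the colorings $\chi_j'$. Their extensions to $S_1\setminus X_1$ and to $S_2\setminus X_2$ can be chosen independently. Summing over the $\chi_j'$ thus gives $\prod_jN_j(x_1\cup x_2,\tau)$ modulo two. ∎

**Proposition 4.10.** Algorithm 1 is correct.

*Proof.* We have $|S_i|\le(1-\beta/2)|S|$, so we can use induction on $|S|$. Step 1 enumerates all good partial solutions, which settles the base case.

Otherwise, let $x$ be good, and take the pair $(Y,\rho')$ that Lemma 4.8 provides for $x$. Let $x_1$ consist of the ranges on $S_1$ and the pointers with both ends in $S_1$. Let $x_2$ consist of the ranges on $S_2$ and all other pointers, which have both ends in $S_2$ by the choice of $Y$. Every pointer incident to a point of $S_i\setminus X_i$ belongs to $x_i$. Hence $x_1$ and $x_2$ are good and compatible, and their union is $x$.

By induction, $\operatorname{sig}(x_i)$ is a sum of signatures of members $y_i\in\mathcal F_i$ that cost at most as much as $x_i$. By Lemma 4.9, $\operatorname{sig}(x)$ is the sum of $\operatorname{sig}(y_1\cup y_2)$ over the compatible pairs among these members. Each such union belongs to $\mathcal F$, and by (6) it costs at most as much as $x$. So $\mathcal F$ represents $x$, and this remains true after Step 4. ∎

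We can finally prove the main theorem.

*Proof of Theorem 4.1.* Run Algorithm 1 on $(P,\{s\},\rho)$ for each of the at most $n$ values of $\rho(s)$. Let $\tau_0$ be the state with $D_j=\emptyset$ and $\chi_j(s)=0$ for all $j$.

If $s\notin\operatorname{dom}\pi_j$ and the graph of $\pi_j$ has $g$ connected components, then $N_j(x,\tau_0)=2^{g-1}$. Thus, $\operatorname{sig}(x)[\tau_0]=1$ if and only if all $\pi_j$ are spanning trees rooted at $s$. In this case, the assignment of $x$ is feasible.

Some optimal assignment is part of a good partial solution with this property. By Proposition 4.10, the corresponding run returns a member with the same property and no larger cost. Among all returned members with this property, we output one that minimizes $f_s(\rho(s))+\operatorname{cost}(x)$. It is optimal.

For the running time, note that a subproblem at depth $i$ has at most $m_i=(1-\beta/2)^in$ points. The recursion depth is therefore $O(\log n)$, and
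$$\sum_i\bigl(m_i^{1-1/d}+L\log n\bigr)=O(E),\qquad\text{where }E=n^{1-1/d}+L\log^2n.$$

By Lemma 4.8, a call at depth $i$ makes $2^{O(m_i^{1-1/d}+L\log n)}$ recursive calls. So there are $2^{O(E)}$ calls in total. The set $X$ gains $O(m_i^{1-1/d}+L)$ points at depth $i$, so $|X|=O(E)$ throughout. All returned families and all signatures thus have size $2^{O(E)}$.

Step 1 enumerates $|S|^{O(|S|)}=2^{O(L\log n)}$ partial solutions. Steps 3 and 4 take $2^{O(E)}$ time per call, excluding recursion, using Gaussian elimination. The total time is $2^{O(E)}$. Since $\log^2n=O(n^{1-1/d})$, substituting the value of $L$ gives the three bounds. ∎

## 5 Conclusion

Under SH and for $\alpha>1$, the optimal power of $n$ in the exponent is $1-1/d$ for symmetric connectivity, and it is $1$ for strong connectivity and broadcast. On point sets of polynomial spread, all three problems are solvable in $2^{O(n^{1-1/d})}$ time. For planar MinPSC, our algorithm and the $2^{O(c)}n^{O(1)}$-time algorithm of [1] complement each other: each has the optimal power of its own parameter in the exponent.

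The constants in our exponents are large, and we make no claim about practical running times. It would be interesting to see whether inequality (4), which holds for every optimal solution, helps in integer programming formulations.

One theoretical case is left open. Our lower bound for polynomial spread does not cover MinPBroadcast. For $\alpha<d$, a single large range serves a full grid cheaply, so this case may admit a smaller exponent.
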